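\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\HD}{\mathcal{HD}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bary}{\operatorname{bar}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Liouville theorems for $f$-harmonic maps without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $f$-harmonic maps of finite energy from a weighted manifold into an arbitrary Hadamard space are constant exactly when $f$-harmonic functions of finite energy are constant. For bounded maps the corresponding principle, Kendall's theorem, is shown to fail when the target is not locally compact. It remains valid on domains of nonnegative Bakry-\'Emery curvature.
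\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g,\mu)$ be a connected complete Riemannian manifold of dimension $n$ with the measure $d\mu=e^{-f}dV_g$, where $f$ is smooth. A function is $f$-harmonic if it is annihilated by $\Delta_f=\Delta-\nabla f\cdot\nabla$. Let $(Y,d)$ be a Hadamard space, that is, a complete $\mathrm{CAT}(0)$ space. Korevaar and Schoen \cite{KS} defined an energy density $|\nabla u|^2$ for maps $u:M\to Y$. The map $u$ is $f$-harmonic if no compactly supported modification decreases the $f$-energy $E^f(u)=\int|\nabla u|^2d\mu$.

We ask when a Liouville theorem for functions implies one for maps. Suppose that all bounded harmonic functions on $M$ are constant. Kendall \cite{Ke} showed that bounded harmonic maps into Cartan-Hadamard manifolds are then constant. Other approaches were given by Li-Wang \cite{LW} and, for Markov chains, by Kuwae-Sturm \cite{KuS}. Cheng-Tam-Wan \cite{CTW} reduced the case of finite energy to the bounded case. Hua, Liu and Xia \cite[Theorems 1.1 and 1.3]{HLX} extended these results to weights and singular targets. They proved that \emph{if all bounded $f$-harmonic functions are constant and $Y$ is locally compact, then an $f$-harmonic map is constant provided that it is bounded or has finite $f$-energy.} The version for graphs by Hua-Keller \cite[Theorem 1.13]{HK} has the same two hypotheses.

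\

The first part of the paper concerns finite energy. We remove the hypothesis on the target, and we replace the one on the domain by a necessary and sufficient condition. Let $\HD$ be the space of $f$-harmonic functions of finite $f$-energy.

\begin{theorem}\label{main}
Let $Y$ be any Hadamard space with more than one point. The following are equivalent:
\begin{enumerate}
\item[(i)] every function in $\HD$ is constant;
\item[(ii)] every $f$-harmonic map $M\to Y$ of finite $f$-energy is constant.
\end{enumerate}
\end{theorem}

The hypothesis of \cite{HLX} implies (i), by Virtanen's theorem \cite[Theorem 5.2]{HLX}. The converse fails, for instance on hyperbolic space of dimension at least three. The implication (i)$\Rightarrow$(ii) is the case $k=1$ of the following classification.

\begin{theorem}\label{classification}
Suppose that $k=\dim\HD<\infty$. Then $\HD$ has a basis of nonnegative functions $h_1,\dots,h_k$ with sum $1$ and with the following property. For every Hadamard space $Y$ there is a bijection $u\mapsto(P_1(u),\dots,P_k(u))$ from the set of $f$-harmonic maps $M\to Y$ of finite $f$-energy onto $Y^k$. It sends the constant map $Q$ to $(Q,\dots,Q)$, and
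\begin{equation}\label{contraction}
d(u,v)\le\sum_{i=1}^k h_i\,d(P_i(u),P_i(v)).
\end{equation}
Each $u$ takes its values in the closed convex hull of $P_1(u),\dots,P_k(u)$.
\end{theorem}

The closest earlier result known to us is Lee's Royden decomposition \cite{Lee} for bounded maps into Cartan-Hadamard manifolds. Together with \cite{CTW}, it covers Theorem \ref{main} for those targets when $f=0$. Convex hull theorems for such targets are in \cite{LW}. We obtain the points $P_i(u)$ as limits of Cauchy sequences, so no compactness is needed. A related relation between $\HD$ and metric boundaries of graphs appears in \cite[Theorem 5.7]{LPS}.

\

The second part concerns bounded maps. Here local compactness cannot be removed, even if it fails at only one point.

\begin{theorem}\label{counter}
There is a bounded, separable, two-dimensional Hadamard space $Y$, locally compact outside one point, such that the following hold for every $n\ge3$.
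\begin{enumerate}
\item[(a)] There is a smooth $f$ on Euclidean $\R^n$ for which every bounded $f$-harmonic function is constant, but some $f$-harmonic map $\R^n\to Y$ is nonconstant.
\item[(b)] There is a complete Riemannian metric on $\R^n\times\mathbb S^1$ for which every bounded harmonic function is constant, but some harmonic map into $Y$ is nonconstant.
\end{enumerate}
\end{theorem}

The target is a truncated cone over a graph of large girth. Such cones were used by Gromov, Kondo and Mendel-Naor, see \cite{MN}. The device of turning through angles of order $1/m$, whose sum diverges while the radius stays bounded, comes from Monod's Hadamard space without extreme points \cite{Mo}. Mixing the levels of a tree to destroy harmonic functions is in the spirit of Benjamini-Kozma \cite{BK}. Our task is to combine mixing with large girth, and then to pass from graphs to manifolds.

No such example exists when $Ric_f=Ric+\nabla^2f$ is nonnegative.

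\begin{theorem}\label{ricci}
Let $M$ be noncompact with $Ric_f\ge0$, and let $Y$ be any Hadamard space. If $u:M\to Y$ is $f$-harmonic and
$$\liminf_{R\to\infty}R^{-1/2}\sup_{B_R(x_0)}d(u,Q)=0$$
for some $x_0\in M$ and $Q\in Y$, then $u$ is constant.
\end{theorem}

For bounded functions this is Brighton's theorem \cite{Br}. Smooth targets are studied in \cite{KLLS}. For $f=0$, Zhang-Zhong-Zhu \cite{ZZZ} allow sublinear growth, and our proof is a short application of their Bochner inequality.

\

Sections \ref{s2} and \ref{s3} prepare the tools for functions and for maps. Theorems \ref{main}, \ref{classification} and \ref{ricci} are proved in Section \ref{s4}. Section \ref{s5} constructs a discrete counterexample, from which Theorem \ref{counter} is deduced in Section \ref{s6}.

\section{$f$-harmonic functions of finite energy}\label{s2}

This section recalls classical facts from the Royden-Nakai theory, compare \cite[Section 5]{HLX}. Put $D(\varphi,\psi)=\int\langle\nabla\varphi,\nabla\psi\rangle d\mu$ and $D(\varphi)=D(\varphi,\varphi)$. Let $\D$ be the Hilbert space of all $\varphi\in W^{1,2}_\loc(M)$ with $D(\varphi)<\infty$, with squared norm $D(\varphi)+\int_B\varphi^2d\mu$ for a fixed ball $B$. By the Poincar\'e inequality, convergence in $\D$ implies convergence in $L^2_\loc$. Weak compactness gives
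\begin{equation}\label{weak}
\sup_jD(\varphi_j)<\infty,\quad\varphi_j\to\varphi\text{ in }L^2_\loc\quad\Longrightarrow\quad\varphi_j\rightharpoonup\varphi\text{ in }\D.
\end{equation}
Let $\D_0$ be the closure of $C_0^\infty(M)$ in $\D$. It is weakly closed and contains all compactly supported elements of $\D$. We call $M$ \emph{$f$-parabolic} if $1\in\D_0$.

\begin{lemma}\label{linear}
\begin{enumerate}
\item[(a)] If $\varphi\in\D$, $\psi\in\D_0$ and $|\varphi|\le|\psi|$, then $\varphi\in\D_0$.
\item[(b)] If $\varphi\in\D$ is $f$-subharmonic and $\varphi^+\in\D_0$, then $\varphi^+$ is constant.
\item[(c)] If $M$ is $f$-parabolic, then $\D_0=\D$.
\item[(d)] Otherwise $D^{1/2}$ is an equivalent norm on $\D_0$, and $\D=\HD\oplus\D_0$. The projection $H$ onto $\HD$ is bounded and preserves order. If $\varphi\in\D$ is $f$-subharmonic, then $\varphi\le H\varphi$.
\end{enumerate}
\end{lemma}

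\begin{proof}
(a) Let $\psi_j\in C_0^\infty$ converge to $\psi$, and apply \eqref{weak} to $\min(\varphi^\pm,|\psi_j|)$.

(b) Let $\psi_j\in C_0^\infty$ converge to $\varphi^+$. Then $|\psi_j|\rightharpoonup\varphi^+$ and $D(\varphi,|\psi_j|)\le0$. Hence $D(\varphi^+)=D(\varphi,\varphi^+)\le0$.

(c) By (a), $\D_0$ contains the bounded elements of $\D$, and these are dense.

(d) A sequence of unit vectors in $\D_0$ with energies tending to zero would subconverge to a nonzero constant. So the norms are equivalent, and $D$-orthogonal projection onto $\D_0$ gives the decomposition. If $\varphi\ge0$, then $(-H\varphi)^+\le|\varphi-H\varphi|$, so $(-H\varphi)^+=0$ by (a) and (b). If $\varphi$ is $f$-subharmonic, apply (a) and (b) to $\varphi-H\varphi$.
\end{proof}

\begin{lemma}\label{lattice}
Suppose that $M$ is not $f$-parabolic and $\dim\HD=k<\infty$. There are a basis $h_1,\dots,h_k\ge0$ of $\HD$ and bounded linear functionals $\beta_i$ on $\D$ such that
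$$H\varphi=\sum_i\beta_i(\varphi)h_i,\qquad\beta_i(1)=1,\qquad\beta_i(\min(\varphi,\psi))=\min(\beta_i(\varphi),\beta_i(\psi)).$$
\end{lemma}

\begin{proof}
By Lemma \ref{linear}(a), $\D_0$ is an ideal of the vector lattice $\D$. So $\D/\D_0$ is a vector lattice, and the quotient map preserves minima. By Lemma \ref{linear}(d), the quotient is $\HD$ with its pointwise order, which is Archimedean. A $k$-dimensional Archimedean vector lattice is isomorphic to $\R^k$ with the coordinatewise order \cite[Section II.3]{Sch}. This gives $h_i$ and $\beta_i$, except for the normalization.

If $\beta_i(1)=0$, then $\beta_i(\min(h_i,j))=0$ for all $j\in\mathbb N$. Letting $j\to\infty$ contradicts $\beta_i(h_i)=1$. Hence $\beta_i(1)>0$, and we rescale.
\end{proof}

\section{$f$-harmonic maps into Hadamard spaces}\label{s3}

Maps are Borel, have separable range, and are identified if they agree almost everywhere. For $u\in W^{1,2}_\loc(M,Y)$, the density $|\nabla u|^2$ is the weak limit of normalized averages of $d^2(u(x),u(y))/\varepsilon^2$ over $d(x,y)=\varepsilon$, see \cite[Section 1]{KS} and \cite[Section 4]{HLX}. For real functions it is the usual density. Write $E_\Omega(u)=\int_\Omega|\nabla u|^2d\mu$. Thus $u$ is $f$-harmonic if $E_\Omega(u)\le E_\Omega(z)$ whenever $\Omega\Subset M$ is open and $z\in W^{1,2}_\loc(M,Y)$ equals $u$ outside a compact subset of $\Omega$. We use three standard facts.

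\begin{itemize}
\item Linear inequalities between squared increments pass to the densities. In particular, composition with a $1$-Lipschitz map does not increase $|\nabla u|$. By nearest point projection, an $f$-harmonic map into a closed convex subset of $Y$ is also $f$-harmonic into $Y$.
\item An $L^2_\loc$ limit of maps with locally bounded energies lies in $W^{1,2}_\loc$, and $E_\Omega$ is lower semicontinuous \cite[Theorem 1.6.1]{KS}.
\item The barycenter $\bary(\nu)$ of a finitely supported probability measure $\nu$ is the minimizer of $G(Q)=\int d^2(Q,\cdot)\,d\nu$. It satisfies the variance inequality $G(Q)\ge G(\bary\nu)+d^2(Q,\bary\nu)$, and it is $1$-Lipschitz for the $L^1$-Wasserstein distance \cite[Sections 4 and 6]{St}.
\end{itemize}

For $a,b\in Y$ and $|s|\le d(a,b)$, let $a^s$ and $b^s$ be the points of the geodesic $[a,b]$ at distance $(d(a,b)-s)/2$ from $a$ and from $b$, respectively. As $s$ decreases from $d(a,b)$ to $-d(a,b)$, the two points exchange their positions. The next lemma is a variant of the quadrilateral comparisons in \cite[Section 2.1]{KS}.

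\begin{lemma}
Let $\delta=d(a,b)$, $\delta'=d(a',b')$, $|s|\le\delta$ and $|s'|\le\delta'$. Then
\begin{align}
d^2(a^s,a'^{s'})+d^2(b^s,b'^{s'})+\tfrac12(\delta-\delta')^2&\le d^2(a,a')+d^2(b,b')+\tfrac12(s-s')^2,\label{quad1}\\
d^2(a,b')+d^2(a',b)&\le d^2(a,a')+d^2(b,b')+2\delta\delta'.\label{quad2}
\end{align}
\end{lemma}

\begin{proof}
By Reshetnyak's theorem \cite[Section 2.1]{KS}, there is a planar quadrilateral with the same side lengths as $abb'a'$ in which distances between points of the two sides corresponding to $[a,b]$ and $[a',b']$ are at least as large. So we may assume $Y=\R^2$. Put $W=b-a$ and $W'=b'-a'$. Then \eqref{quad2} says that $W\cdot W'\le\delta\delta'$.

Write $s=\lambda\delta$ and $s'=\lambda'\delta'$ with $|\lambda|,|\lambda'|\le1$. The first two terms of \eqref{quad1} add up to $\frac12|a+b-a'-b'|^2+\frac12|\lambda W-\lambda'W'|^2$. The case $\lambda=\lambda'=1$ gives $d^2(a,a')+d^2(b,b')$. Finally,
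$$|\lambda W-\lambda'W'|^2=(s-s')^2+2\lambda\lambda'(\delta\delta'-W\cdot W')\le(s-s')^2+|W-W'|^2-(\delta-\delta')^2.\qedhere$$
\end{proof}

Let $u,v\in W^{1,2}_\loc(M,Y)$ and $\delta=d(u,v)\in W^{1,2}_\loc(M)$. If $\sigma\in W^{1,2}_\loc(M)$ and $|\sigma|\le\delta$, the construction above defines maps $u^\sigma,v^\sigma$ pointwise. By \eqref{quad1} they lie in $W^{1,2}_\loc$, and
\begin{equation}\label{swap}
|\nabla u^\sigma|^2+|\nabla v^\sigma|^2+\tfrac12|\nabla\delta|^2\le|\nabla u|^2+|\nabla v|^2+\tfrac12|\nabla\sigma|^2.
\end{equation}
This gives the weighted form of a well-known fact.

\begin{lemma}\label{subharmonic}
If $u$ and $v$ are $f$-harmonic, then $d(u,v)$ is $f$-subharmonic.
\end{lemma}

\begin{proof}
Take $0\le\eta\in C_0^\infty(\Omega)$, $t>0$ and $\sigma=(\delta-t\eta)^+$. Then $u^\sigma$ and $v^\sigma$ are competitors for $u$ and $v$. So \eqref{swap} gives $E_\Omega(\delta)\le E_\Omega(\sigma)\le E_\Omega(\delta-t\eta)$. Let $t\to0$.
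\end{proof}

The following existence result serves both parts of the paper. It does not require $w$ to have finite energy.

\begin{proposition}\label{replacement}
Let $M$ be non-$f$-parabolic and $w\in W^{1,2}_\loc(M,Y)$. Suppose that
$$F(z)=\int_M(|\nabla z|^2-|\nabla w|^2)\,d\mu$$
is bounded below on the class $\mathcal A$ of maps $z\in W^{1,2}_\loc(M,Y)$ that equal $w$ outside a compact set. Then there is an $f$-harmonic map $u$ with $d(u,w)\in\D_0$ and $E^f(u)\le E^f(w)$.
\end{proposition}

\begin{proof}
Let $I=\inf F\le0$, and take $v_j\in\mathcal A$ with $\varepsilon_j=F(v_j)-I\to0$. Taking $\sigma=0$ in \eqref{swap} yields
$$D(d(z,z'))\le2(F(z)+F(z')-2I),\qquad z,z'\in\mathcal A.$$
The functions $d(v_i,v_j)$ have compact support, so they tend to zero in $\D$ by Lemma \ref{linear}(d). Hence $v_j$ converges in $L^2_\loc$ to a map $u$. The energies $D(d(v_j,w))$ are bounded, so $d(u,w)\in\D_0$ by \eqref{weak}.

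Let $z\in W^{1,2}_\loc(M,Y)$, $\Omega\Subset M$, and $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$. Apply \eqref{swap} to the pair $(v_j,z)$, with $\delta_j=d(v_j,z)$ and $\sigma=(1-2\eta)\delta_j$. Since $v_j^\sigma\in\mathcal A$, we have $E_\Omega(v_j^\sigma)\ge E_\Omega(v_j)-\varepsilon_j$. Therefore the second map $z_j=z^\sigma$ satisfies
\begin{equation}\label{compare}
E_\Omega(z_j)\le E_\Omega(z)+\varepsilon_j+2\int\big(\delta_j|\nabla\delta_j||\nabla\eta|+\delta_j^2|\nabla\eta|^2\big)d\mu.
\end{equation}
Note that $z_j=v_j$ where $\eta=1$. Taking $z=w$ shows that the $v_j$ have locally bounded energies. Thus $u\in W^{1,2}_\loc$.

Now let $z=u$ outside a compact set $K\subset\Omega$, and let $\eta=1$ near $K$. On the support of $\nabla\eta$, we have $\delta_j\to0$ in $L^2$, while $\nabla\delta_j$ is bounded in $L^2$. Moreover $d(z_j,u)\le d(v_j,u)$ everywhere. Lower semicontinuity and \eqref{compare} give $E_\Omega(u)\le E_\Omega(z)$. If $E^f(w)<\infty$, lower semicontinuity also gives $E^f(u)\le E^f(w)+I$.
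\end{proof}

Weights can be traded for extra dimensions, as in \cite{Lo} and \cite{RV}.

\begin{lemma}\label{lift}
Let $\lambda,\vartheta$ be smooth positive functions on $M$ such that $\lambda^{n-2}\vartheta^q$ is a constant multiple of $e^{-f}$, where $q\ge1$. Give $M\times\mathbb S^q$ the metric $\lambda^2g+\vartheta^2g_{\mathbb S^q}$. If $u$ is $f$-harmonic, then its lift $\bar u(x,t)=u(x)$ is harmonic.
\end{lemma}

\begin{proof}
The energy density is the trace of the pull-back tensor \cite[Section 2.3]{KS}. For the lift of a map $v$, this tensor vanishes along the spheres. So the energy of the lift on $\Omega\times\mathbb S^q$ is a fixed multiple of $E_\Omega(v)$.

For smooth $\Omega\Subset M$, the Dirichlet problem on $\Omega\times\mathbb S^q$ with boundary values $\bar u$ has a unique minimizer \cite[Theorem 2.2]{KS}. By uniqueness it is rotation invariant, so it is the lift of a map $v$ with the same trace as $u$. Extended by $u$, this map is a competitor for $u$ \cite[Theorem 1.12.3]{KS}. Hence $E_\Omega(u)\le E_\Omega(v)$, and $\bar u$ is the minimizer.
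\end{proof}

\section{Liouville type theorems}\label{s4}

The following lemma replaces local compactness.

\begin{lemma}\label{point}
Let $\beta$ be one of the functionals of Lemma \ref{lattice}, and let $u:M\to Y$ have finite $f$-energy. There is a unique $P\in Y$ with $\beta(d(u,P))=0$.
\end{lemma}

\begin{proof}
Put $b(Q)=\beta(d(u,Q))\ge0$. Since $\beta$ is positive and $\beta(1)=1$, the triangle inequality gives
\begin{equation}\label{triangle}
|b(Q)-b(Q')|\le d(Q,Q')\le b(Q)+b(Q').
\end{equation}
Let $(Q_j)$ be dense in the range of $u$, and set
$$\varphi_j=\min\{1,d(u,Q_1),\dots,d(u,Q_j)\}.$$
Each $\varphi_j$ is a $1$-Lipschitz function of $u$, so $D(\varphi_j)\le E^f(u)$. Also $\varphi_j$ decreases to $0$. By \eqref{weak},
$$\min\{1,b(Q_1),\dots,b(Q_j)\}=\beta(\varphi_j)\to0.$$
Thus $\inf b=0$. By \eqref{triangle}, a minimizing sequence for $b$ is Cauchy, and its limit is the only zero of $b$.
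\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose first that $M$ is $f$-parabolic. By Lemma \ref{linear}(b) and (c), $k=1$. The same statements and Lemma \ref{subharmonic} show that $d(u,Q)$ is constant for every $Q$. Letting $Q$ run through a countable dense subset of the range, we find that $u$ is constant.

Otherwise take $h_i$ and $\beta_i$ from Lemma \ref{lattice}. Then $\sum h_i=H1=1$. Let $P_i(u)$ be the point that Lemma \ref{point} assigns to $\beta_i$ and $u$. For two $f$-harmonic maps of finite energy, $d(u,v)$ lies in $\D$ and is $f$-subharmonic. Hence
$$d(u,v)\le H(d(u,v))=\sum_i\beta_i(d(u,v))h_i.$$
The triangle inequality gives $\beta_i(d(u,v))\le d(P_i(u),P_i(v))$. This proves \eqref{contraction}, and with it injectivity.

Given $P_1,\dots,P_k$, let $C$ be their closed convex hull and $\Lambda=\max d(P_i,P_j)$. The map $w=\bary(\sum h_i\delta_{P_i})$ takes values in $C$ and satisfies
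$$d(w(x),w(y))\le\Lambda\sum_i|h_i(x)-h_i(y)|,\qquad d(w,P_i)\le\Lambda(1-h_i).$$
So $E^f(w)<\infty$ and $\beta_i(d(w,P_i))=0$. Proposition \ref{replacement}, with target $C$, gives an $f$-harmonic map $u:M\to C$ of finite energy with $d(u,w)\in\D_0$. Then $\beta_i(d(u,P_i))=0$, that is, $P_i(u)=P_i$. This proves surjectivity and, by injectivity, the convex hull property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, then $k=1$, and the constant maps exhaust the list in Theorem \ref{classification}. If (i) fails, Virtanen's theorem \cite[Theorem 5.2]{HLX} provides a bounded nonconstant $h\in\HD$. After rescaling, we may compose $h$ with a geodesic segment of $Y$. The segment is closed and convex, so the resulting map contradicts (ii).
\end{proof}

The Liouville property for bounded functions is not preserved by bi-Lipschitz changes of the metric \cite{Ly}. The conclusion of Theorem \ref{main} is.

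\begin{corollary}
Suppose that $g$ is bi-Lipschitz equivalent to $g'$, that $f-f'$ is bounded, and that $Ric_{g'}+\nabla^2_{g'}f'\ge0$. Then every $f$-harmonic map of finite $f$-energy from $(M,g)$ into a Hadamard space is constant.
\end{corollary}

\begin{proof}
By Lemma \ref{linear}, condition (i) says that $\D_0$ has codimension at most one in $\D$. These spaces are the same for $(g,f)$ and $(g',f')$. For the latter, (i) follows from the theorems of Brighton \cite{Br} and Virtanen.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
We use the Bochner inequality of \cite[Section 1.2]{ZZZ}. It states that for a harmonic map from a domain with $Ric\ge-K$ into a Hadamard space, the pointwise Lipschitz constant $L$ lies in $W^{1,2}_\loc\cap L^\infty_\loc$ and satisfies $\frac12\Delta L^2\ge|\nabla L|^2-KL^2$ weakly.

Fix $\Omega\Subset M$ and $q\ge2$. Apply Lemma \ref{lift} with $\lambda=1$ and $\vartheta=\varepsilon e^{-f/q}$. The horizontal Ricci tensor of this warped product is $Ric_f-q^{-1}df\otimes df$, and the mixed terms vanish. On vertical unit vectors the Ricci curvature is
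$$(q-1)\vartheta^{-2}-\vartheta^{-1}\Delta\vartheta-(q-1)\vartheta^{-2}|\nabla\vartheta|^2,$$
which is positive over $\Omega$ for small $\varepsilon$. So we may take $K=q^{-1}\sup_\Omega|\nabla f|^2$. The lift $\bar u$ is locally Lipschitz \cite[Theorem 2.4.6]{KS} and has the same pointwise Lipschitz constant $L$ as $u$. On functions of $x$, the Laplacian of the product is $\Delta_f$. Letting $q\to\infty$, we obtain $\Delta_fL^2\ge2|\nabla L|^2$ on $M$.

At almost every point, $u$ has a metric differential \cite{Ki}. This is a seminorm whose maximum on the unit sphere is $L$ and whose mean square there is $|\nabla u|^2/n$. It dominates a linear form of norm $L$, so $L^2\le|\nabla u|^2$. Jost's inequality, in the form \cite[Lemma 4.1]{HLX}, now gives $\Delta_fd^2(u,Q)\ge2|\nabla u|^2\ge2L^2$.

Let $r=d(\cdot,x_0)$. By \cite[Theorem 3.1]{WW}, $\Delta_fr$ is weakly bounded above on $\{r>1\}$. Let $\chi=\zeta(r/R)$, where $R>2$ and $\zeta$ is a smooth nonincreasing function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then, with $C$ independent of $R$,
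$$\Delta_f(\chi^2L^2)\ge\big(\Delta_f\chi^2-8|\nabla\chi|^2\big)L^2\ge-\frac CRL^2.$$
Hence $\chi^2L^2+\frac CRd^2(u,Q)$ is $f$-subharmonic. By the maximum principle,
$$L^2\le\frac CR\sup_{B_{2R}(x_0)}d^2(u,Q)\quad\text{a.e. on }B_{R/2}(x_0).$$
The growth assumption forces $L=0$ almost everywhere, so $u$ is constant.
\end{proof}

\section{A bounded harmonic map on a graph}\label{s5}

We consider graphs whose vertex set $V$ is a disjoint union of finite levels $V_0,V_1,\dots$, and whose edges join consecutive levels. Write $|v|=m$ for $v\in V_m$, and let $E_m$ be the set of edges between $V_m$ and $V_{m+1}$. The neighbors of $v$ on the next level are its \emph{children}, and those on the preceding level are its \emph{parents}. Each edge of $E_m$ has length $\ell_m=1/(m+1)$. The \emph{forward walk} moves at each step to a uniformly chosen child.

\begin{lemma}\label{graph}
There is a connected graph $X$ of this kind with the following properties.
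\begin{enumerate}
\item[(G1)] All vertices of $V_m$ have the same number of children, at least two. All vertices of $V_{m+1}$ have the same positive number of parents.
\item[(G2)] Every embedded cycle has length at least $2\pi$.
\item[(G3)] The forward walk from any vertex is uniformly distributed on $V_j$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_0$ have two elements. We add levels in stages. Suppose that the graph has been built up to $V_m$, with $|V_m|\ge2$. Choose $N\ge1$ with $\ell_m+\dots+\ell_{m+N}\ge\pi$, and an integer $J$ with $J\ell_{m+N}\ge\pi$. Put $m'=m+N+1$.

For each $x\in V_m$, let $H_x$ be a cyclic group of order $2^N$, and let $H_x^j$ be its subgroup of index $2^j$. The free product of the groups $H_x$ is residually finite \cite{Gr}. So it has a finite quotient $\Gamma$ in which every nonempty reduced word with at most $J$ syllables is nontrivial. We regard each $H_x$ as a subgroup of $\Gamma$. It is a proper subgroup, because $|V_m|\ge2$ and $J\ge2$. Set
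$$V_{m+1+j}=\bigsqcup_{x\in V_m}\{x\}\times\Gamma/H_x^j\quad(0\le j<N),\qquad V_{m'}=\Gamma.$$
For all $\gamma\in\Gamma$, join $x$ to $(x,\gamma H_x^0)$, join $(x,\gamma H_x^j)$ to $(x,\gamma H_x^{j+1})$ for $j<N-1$, and join $(x,\gamma H_x^{N-1})$ to $\gamma$. Thus each $x$ is the root of a tree with leaf set $\Gamma$, and these trees meet only in their leaves. The next stage starts from $V_{m'}$.

Connectedness and (G1) are clear. From any $x\in V_m$ the forward walk is uniform on $V_{m'}$, and by (G1) it stays uniform afterwards. This proves (G3).

A highest vertex of an embedded cycle has two parents, so it lies on the last level $V_{m'}$ of some stage. If the cycle meets $V_m$, its length is at least $2(\ell_m+\dots+\ell_{m+N})\ge2\pi$. Otherwise, let $\gamma_1,\dots,\gamma_s$ be its vertices in $V_{m'}$, in cyclic order. The arc from $\gamma_i$ to $\gamma_{i+1}$ runs among the descendants of a single vertex $(x_i,\gamma_iH_{x_i})$ inside the tree of $x_i$. Hence $\gamma_i^{-1}\gamma_{i+1}\in H_{x_i}$. A leaf has only one parent in each tree, so $x_{i-1}\ne x_i$. In particular $s\ge2$ and $\gamma_i\ne\gamma_{i+1}$. The product of the elements $\gamma_i^{-1}\gamma_{i+1}$ is therefore a reduced word with $s$ syllables which is trivial in $\Gamma$. Thus $s>J$, and the cycle has length at least $2s\ell_{m+N}\ge2\pi$.
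\end{proof}

Since $\sum\ell_m=\infty$, the metric graph $X$ is proper. By (G2) it is $\mathrm{CAT}(1)$. By Berestovskii's theorem \cite[II.3.14]{BH}, the Euclidean cone over $X$, with the metric
$$d^2((r,x),(t,y))=r^2+t^2-2rt\cos\min\{\pi,d_X(x,y)\},$$
is a Hadamard space.

Put $C_m=2^{m^2}$, and give each $e\in E_m$ the conductance $c_e=C_m/|E_m|$. Let $\kappa_0=0$ and $\kappa_m=C_{m-1}/C_m=2^{1-2m}$ for $m\ge1$. By (G1), the edges from $v\in V_m$ to its children have total conductance $C_m/|V_m|$, and those to its parents have total conductance $\kappa_mC_m/|V_m|$. Let $c(v)$ be the sum of these two numbers. Define radii by $r_0=1$ and
\begin{equation}\label{radii}
r_{m+1}\cos\ell_m=r_m+\kappa_m(r_m-r_{m-1}\cos\ell_{m-1}),
\end{equation}
where the last term is absent for $m=0$. By induction, $r_m<r_{m+1}\le r_m(1+\kappa_m)/\cos\ell_m$. Since $\sum\kappa_m$ and $\sum\ell_m^2$ converge, $r_\infty=\sup r_m$ is finite.

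From now on, $Y$ is the closed ball of radius $r_\infty$ about the apex of the cone. It is a bounded separable Hadamard space made of flat sectors, and it is locally compact away from the apex. Put $P_v=(r_{|v|},v)\in Y$. Since $X$ is proper and $r_m\ge1$, each $Q\in Y$ satisfies
\begin{equation}\label{escape}
d(P_v,Q)\ge1\quad\text{for all but finitely many }v.
\end{equation}

\begin{lemma}\label{discrete}
If $\xi_v\in Y$ and $\xi_v=P_v$ for all but finitely many $v$, then
$$\sum_{e=vv'}c_e\big(d^2(\xi_v,\xi_{v'})-d^2(P_v,P_{v'})\big)\ge0.$$
\end{lemma}

\begin{proof}
Fix $v\in V_m$. We first show that $P_v$ minimizes $G(Q)=\sum_{e=vv'}c_ed^2(Q,P_{v'})$, where the sum is over the edges at $v$. Let $\ell(e)$ be the length of $e$. Equation \eqref{radii} says that
$$\sum_{e=vv'}c_er_{|v'|}\cos\ell(e)=c(v)r_m.$$
None of the numbers $s_e=c_er_{|v'|}\sin\ell(e)$ exceeds the sum of the others. For an edge to a child this holds because there is a second child. For an edge to a parent it follows from $\kappa_m\le\frac12$, $r_{m-1}\le r_{m+1}$ and $\sin\ell_{m-1}\le2\sin\ell_m$.

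A point near $P_v$ has the form $Q=(t,x)$, where $x$ lies on an edge $e_0$ at distance $\alpha$ from $v$. By (G2), $d_X(x,v')$ equals $\ell(e)-\alpha$ if $e=e_0$, and $\ell(e)+\alpha<\pi$ otherwise. Hence
$$\sum_ec_er_{|v'|}\cos d_X(x,v')=c(v)r_m\cos\alpha+\Big(s_{e_0}-\sum_{e\ne e_0}s_e\Big)\sin\alpha\le c(v)r_m\cos\alpha.$$
It follows that $G(Q)-G(P_v)\ge c(v)(t^2+r_m^2-2tr_m\cos\alpha)\ge0$. As $G$ is convex, this local minimum is global.

Put $a_v=d(\xi_v,P_v)$. The variance inequality gives $G(\xi_v)-G(P_v)\ge c(v)a_v^2$. Summing over $v$, we get
$$\sum_{e=vv'}c_e\big(d^2(\xi_v,P_{v'})+d^2(\xi_{v'},P_v)-2d^2(P_v,P_{v'})-a_v^2-a_{v'}^2\big)\ge0.$$
By \eqref{quad2}, each bracket is at most $d^2(\xi_v,\xi_{v'})-d^2(P_v,P_{v'})-(a_v-a_{v'})^2$.
\end{proof}

\section{A counterexample to Kendall's theorem for general targets}\label{s6}

We realize the network of Section \ref{s5} in $\R^n$. Vertices become very good conductors, edges become unit cubes of conductivity $c_e$, and the remaining space is almost insulating. In this section, integrals without $d\mu$ are Lebesgue integrals.

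Identify $V$ with the positive integers, and put $I_v=[2v,2v+1]$. Let $v^-$ and $v^+$ be the least and the greatest among $v$ and its neighbors. In $\R^3$ define
\begin{align*}
K_v&=\big([2v,2v^++1]\times I_v\times[0,1]\big)\cup\big(I_v\times I_v\times[1,2]\big)\cup\big(I_v\times[2v^-,2v+1]\times[2,3]\big),\\
T_e&=I_{v'}\times I_v\times[1,2]\qquad(e=vv',\ v<v').
\end{align*}
For $n>3$, multiply these sets by $[0,1]^{n-3}$. The $K_v$ are disjoint closures of connected Lipschitz domains. The $T_e$ are disjoint unit cubes. The cube $T_e$ meets $K_v$ only if $v\in e$, and then in a face $S_{e,v}$; its two such faces are opposite. The whole family is locally finite. Denote its union by $N$.

Choose a locally finite partition of unity $(\psi_v)_{v\in V}$ on $\R^n$ by compactly supported Lipschitz functions, such that $\psi_v=1$ on $K_v$, $\psi_v$ is affine on $T_e$ for $e\ni v$, and $\psi_v=0$ on the rest of $N$. To obtain it, extend the prescribed functions from $N$ to nonnegative Lipschitz functions supported within distance one of their original supports. Then add $\operatorname{dist}(\cdot,N)$ times the members of a locally finite covering family of bump functions indexed by $V$, and divide by the sum. Set
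$$\chi_m=\sum_{|v|\le m}\psi_v,\qquad w=\bary\Big(\sum_v\psi_v\delta_{P_v}\Big).$$
The map $w:\R^n\to Y$ is locally Lipschitz. It equals $P_v$ on $K_v$, and $|\nabla w|=d(P_v,P_{v'})$ on $T_{vv'}$.

For a function $\varphi$, let $\varphi_v$ be its mean over $K_v$, and let $\bar\varphi_m$ be the mean of $\varphi_v$ over $v\in V_m$. The Poincar\'e and trace inequalities give constants $B_v$ such that
\begin{equation}\label{trace}
\frac1{|K_v|}\int_{K_v}|\varphi-\varphi_v|^2\le B_v\int_{K_v}|\nabla\varphi|^2,\qquad\int_{S_{e,v}}|\varphi-\varphi_v|^2\le B_v\int_{K_v}|\nabla\varphi|^2.
\end{equation}
After enlarging $B_v$, we may also assume that for each $z\in W^{1,2}_\loc(\R^n,Y)$ there is $\xi_v\in Y$ with
\begin{equation}\label{traceY}
\int_{S_{e,v}}d^2(z,\xi_v)\le B_v\int_{K_v}|\nabla z|^2\quad\text{for all }e\ni v.
\end{equation}
Indeed, on a small fixed ball $B\subset K_v$, the Poincar\'e inequality for maps \cite[Proposition 2.1]{ZZZ} bounds $\int_B\int_Bd^2(z(x),z(y))$ by a multiple of $\int_{K_v}|\nabla z|^2$. So some $\xi_v=z(y)$ satisfies such a bound for $\int_Bd^2(z,\xi_v)$. Then apply the scalar Poincar\'e and trace inequalities to $d(z,\xi_v)$.

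We now choose the weight. Let $Z_m=\bigcup_{|v|\le m}\operatorname{supp}\psi_v$. Pick $j(m)$ such that $\chi_{j(m)}=1$ on $Z_m$, and put
$$L_m=2(C_{j(m)}+1)^{1/2},\qquad\theta_m=2^{-m}/C_m.$$
Take numbers $A_v$ so large that
\begin{equation}\label{A}
c(v)B_v\le A_v,\qquad\sum_v\frac{c(v)^2B_v}{A_v}\le1,\qquad\frac{B_vL_{|v|}^2}{A_v}\le\theta_{|v|}^2.
\end{equation}
Let $\rho_0=\sum_vA_v1_{K_v}+\sum_ec_e1_{T_e}$. The function
$$\Theta=|\nabla w|^2+\sum_m4^mL_m^2\Big(|\nabla\chi_m|^2+|V_m|^2\sum_{v\in V_m}|\nabla\psi_v|^2\Big)$$
is locally bounded, since the sum is locally finite. Approximate each indicator function in $\rho_0$ from above by a smooth function, and add a very small positive smooth function. This produces a smooth $\rho>0$ with
\begin{equation}\label{rho}
\rho_1:=\rho-\rho_0\ge0,\qquad\int\Theta\rho_1\le1.
\end{equation}
Define $f=-\log\rho$, so that $d\mu=\rho\,dx$.

\begin{lemma}\label{liouville}
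Every bounded $f$-harmonic function on $\R^n$ is constant.
\end{lemma}

\begin{proof}
Let $h$ be $f$-harmonic with $|h|\le1$. We have $\int|\nabla\chi_j|^2\rho_0=C_j$, so $D(\chi_j)\le C_j+1$ by \eqref{rho}. The Caccioppoli inequality with cutoff $\chi_{j(m)}$ yields $\int_{Z_m}|\nabla h|^2d\mu\le L_m^2$.

Let $\varphi$ be any smooth function with $|\nabla\varphi|\le|\nabla h|$, and let $\varphi_{e,v}$ be its mean over $S_{e,v}$. Since $\rho\ge A_v$ on $K_v$, \eqref{trace} and \eqref{A} give $|\varphi_{e,v}-\varphi_v|\le\theta_{|v|}$. For $e=vv'$ we have
$$\int_{T_e}\nabla\varphi\cdot\nabla\psi_v=\varphi_{e,v}-\varphi_{e,v'}.$$
Split $\rho=\rho_0+\rho_1$, and estimate the $\rho_1$ part by the Cauchy-Schwarz inequality and \eqref{rho}. For $v\in V_m$ we obtain
\begin{align}
\Big|\int\nabla\varphi\cdot\nabla\psi_v\,d\mu-\sum_{e=vv'}c_e(\varphi_v-\varphi_{v'})\Big|&\le2^{-m}\Big(4c(v)+\frac1{|V_m|}\Big),\label{vertex}\\
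\Big|\int\nabla\varphi\cdot\nabla\chi_m\,d\mu-C_m(\bar\varphi_m-\bar\varphi_{m+1})\Big|&\le2C_m\theta_m+2^{-m}=3\cdot2^{-m}.\label{level}
\end{align}
In the second line we used (G1).

Take $\varphi=h$ in \eqref{vertex}, so that the integral vanishes, and divide by $C_m/|V_m|$. It follows that $h_v$ differs from the mean of $h_{v'}$ over the children of $v$ by at most $9\cdot2^{-m}+2\kappa_m\le13\cdot2^{-m}$. Iterating along the forward walk and using (G3), we get
$$|h_v-\bar h_j|\le26\cdot2^{-|v|}\quad\text{for all large }j.$$
Hence $\bar h_j$ converges to some $\gamma\in[-1,1]$, and $|h_v-\gamma|\le26\cdot2^{-|v|}$.

Now take $\varphi=\frac14(h-\gamma)^2$. Then $|\nabla\varphi|\le|\nabla h|$ and $\Delta_f\varphi=\frac12|\nabla h|^2$. By \eqref{trace} and \eqref{A}, $0\le4\varphi_v\le(h_v-\gamma)^2+\theta_{|v|}^2$. So $\bar\varphi_m$ is nonnegative and tends to zero, and therefore $\bar\varphi_{m+1}\le\bar\varphi_m$ for infinitely many $m$. For these $m$, \eqref{level} gives
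$$\frac12\int\chi_m|\nabla h|^2d\mu=-\int\nabla\varphi\cdot\nabla\chi_m\,d\mu\le3\cdot2^{-m}.$$
Since $\chi_m$ increases to $1$, we conclude that $\nabla h=0$.
\end{proof}

\begin{lemma}\label{decay}
If $\varphi\in\D_0$, then $\bar\varphi_m\to0$. In particular, $\R^n$ is not $f$-parabolic.
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty$, and put $a_v^2=B_v\int_{K_v}|\nabla\varphi|^2$ and $t_e^2=\int_{T_e}|\nabla\varphi|^2$. By \eqref{trace}, $|\varphi_v-\varphi_{v'}|\le a_v+t_e+a_{v'}$ for $e=vv'$. Using (G1) and \eqref{A}, we get
$$\sum_jC_j(\bar\varphi_j-\bar\varphi_{j+1})^2\le\sum_{e=vv'}c_e(\varphi_v-\varphi_{v'})^2\le3\sum_ec_et_e^2+3\sum_vc(v)a_v^2\le3D(\varphi).$$
Thus $\bar\varphi_m^2\le3D(\varphi)\sum_{j\ge m}C_j^{-1}$. This inequality extends to $\D_0$ by continuity.
\end{proof}

\begin{lemma}\label{deficit}
For the map $w$, the functional $F$ of Proposition \ref{replacement} is bounded below.
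\end{lemma}

\begin{proof}
Let $z$ equal $w$ outside a compact set. Choose $m$ so large that this set misses every $K_v$ with $|v|>m$ and every $T_e$ with $e\notin S:=E_0\cup\dots\cup E_m$. Choose $\xi_v$ as in \eqref{traceY}. For $|v|>m$ the right side of \eqref{traceY} vanishes, which forces $\xi_v=P_v$.

Put $a_v^2=B_v\int_{K_v}|\nabla z|^2$, $t_e^2=\int_{T_e}|\nabla z|^2$ and $d_e=d(\xi_v,\xi_{v'})$ for $e=vv'$. The function $d(z,\xi_v)$ has mean at most $a_v$ on $S_{e,v}$, and mean at least $d_e-a_{v'}$ on $S_{e,v'}$. Hence $t_e\ge d_e-a_v-a_{v'}$. With $\Lambda=\operatorname{diam}Y$, this implies $d_e^2\le t_e^2+2\Lambda(a_v+a_{v'})$. Since
$$2\Lambda c(v)a_v\le\frac{A_va_v^2}{B_v}+\frac{\Lambda^2c(v)^2B_v}{A_v},$$
condition \eqref{A} gives
$$\sum_{e\in S}c_ed_e^2\le\sum_{e\in S}c_et_e^2+\sum_vA_v\int_{K_v}|\nabla z|^2+\Lambda^2.$$
Consequently, by Lemma \ref{discrete},
$$\int(|\nabla z|^2-|\nabla w|^2)\rho_0\ge\sum_{e=vv'\in S}c_e\big(d_e^2-d^2(P_v,P_{v'})\big)-\Lambda^2\ge-\Lambda^2.$$
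By \eqref{rho}, the corresponding integral against $\rho_1$ is at least $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
(a) Lemma \ref{liouville} is the first assertion. By Lemmas \ref{decay} and \ref{deficit}, Proposition \ref{replacement} gives an $f$-harmonic map $u:\R^n\to Y$ with $d(u,w)\in\D_0$. Suppose that $u$ is a constant $Q$. Then $\varphi=d(w,Q)$ belongs to $\D_0$. But $\bar\varphi_m\ge1$ for large $m$ by \eqref{escape}, which contradicts Lemma \ref{decay}.

(b) Let $\lambda\ge1$ be a smooth function on $\R^n$. Give $\R^n\times(\R/2\pi\mathbb Z)$ the complete metric $\lambda^2dx^2+(\rho\lambda^{2-n})^2dt^2$. By Lemma \ref{lift}, the map $u$ from (a) lifts to a nonconstant harmonic map.

The Laplace equation for this metric is $\operatorname{div}_x(\rho\nabla_xU)+W\partial_t^2U=0$, where $W=\lambda^{2n-2}/\rho$. Write $\mathbb B_i$ for the Euclidean ball of radius $i$ about the origin. Choose $\lambda$ so large that
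$$W\ge i\,\mu(\mathbb B_{i+2})\,\rho\quad\text{on }\mathbb B_{i+1}\setminus\mathbb B_i,\qquad i\ge1.$$
Let $U$ be a bounded solution, and let $\phi$ be its sine or cosine coefficient of order $j\ge1$ in $t$. After scaling, $|\phi|\le1$. It solves $\operatorname{div}(\rho\nabla\phi)=j^2W\phi$. Test this equation with $\eta^2\phi$, where $\eta$ is a $1$-Lipschitz cutoff between $\mathbb B_i$ and $\mathbb B_{i+1}$. The result is
$$J_i:=\int_{\mathbb B_i}W\phi^2\le\int_{\mathbb B_{i+1}\setminus\mathbb B_i}\rho\phi^2.$$
Using this for $i$ and for $i+1$, we find
$$J_i\le\frac{J_{i+1}}{i\,\mu(\mathbb B_{i+2})}\le\frac1i.$$
As $J_i$ is nondecreasing, $\phi=0$. So $U$ does not depend on $t$. It is then a bounded $f$-harmonic function on $\R^n$, and it is constant by Lemma \ref{liouville}.
\end{proof}

\end{document}
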